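\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eHK}{e_{\mathrm{HK}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{$F$-signatures of large determinantal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $F$-signature of the hypersurface defined by the generic $n \times n$ determinant tends to zero as $n$ grows, and that its Hilbert--Kunz multiplicity tends to infinity. Both limits are uniform in the characteristic, and both hold for symmetric determinants and Pfaffians as well. More generally, over a hypersurface with $F$-signature at least $c>0$, the number of generators of a maximal Cohen--Macaulay module is bounded in terms of $c$ and its rank alone. The proof deforms the fiber over zero of the Frobenius map to a fiber of the algebra of quantum matrices at a root of unity. An appendix contains the calculation with quantum Schur complements that we need.
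\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine the limit, as $n \to \infty$, of the $F$-signature of the generic determinantal hypersurface
$$R_{n,p}=\FF_p[[x_{iu} \ | \ 1 \leq i,u \leq n]]/(\det X), \qquad X=(x_{iu}).$$
The limit is known to exist and to lie between $0$ and $2/3$. We show that it is $0$ for every prime $p$, with convergence uniform in $p$. The same conclusion holds for every hypersurface whose equation has a fixed power equal to a large determinant with entries in the maximal ideal.

\subsection{Historical background} The Hilbert--Kunz multiplicity and the $F$-signature measure the failure of flatness of the Frobenius map. The first was shown to exist by Monsky \cite{Mon}. The second was defined by Huneke and Leuschke \cite{HuLe} and shown to exist by Tucker \cite{Tuc}. Both are hard to compute, even for the classical rings of invariant theory. Rings defined by the $2 \times 2$ minors of a generic matrix are toric, and their $F$-signatures were found by Watanabe and Yoshida \cite{WaYo} and Singh \cite{Sin}; in particular $s(R_{2,p})=2/3$. Lyle \cite{Lyl} has recently treated the Grassmannians of two-planes, and has announced a sequel on matrices of rank at most two, which includes $R_{3,p}$.

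For arbitrary $n$, the best published estimates that we know of are those of Huang, Meng, Pande, and Tarasova \cite{HMPT}:
\begin{equation} \label{known bounds}
s(R_{n+1,p}) \leq s(R_{n,p}) \quad \text{and} \quad \frac{(n!)^2}{(2n-1)!} \leq s(R_{n,p}) \leq \frac{2}{3} \quad \hbox{for $n \geq 2$.}
\end{equation}
Their lower bound comes from a toric specialization, and their upper bound from localization at a matrix of rank $n-2$. This leaves open whether the $F$-signatures stay away from zero.

\subsection{Tools} We do not work in characteristic $p$ for long. For a power $q$ of $p$, the ring $\FF_p[X]/(x_{iu}^q)$ is the reduction of a non-commutative ring in characteristic zero, namely the fiber over zero of the quantum matrices of Dipper and Donkin \cite{DiDo} at a $q$th root of unity. Comparisons of this kind go back to Lusztig \cite{Lus}. What we gain is positivity: in characteristic zero, the character of \emph{any} module for the quantum general linear group becomes Schur-positive after multiplication by the Steinberg character.

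We measure the image of a power of the determinant with a family of probability distributions, having one real parameter for each row. Localization, as in the proof of \eqref{known bounds}, shows that deleting a row and the corresponding column increases this measure. The amount of the increase is the character of a module. Positivity and an inequality for Schur polynomials then show that, in the limit of large matrices, the measure does not depend on the parameters at all. For well-separated parameters it is small by Chebyshev's inequality. The rest of the introduction fixes the definitions and states the results.

\subsection{The two invariants} \label{invariants} Let $k$ be a perfect field of characteristic $p>0$, let $S=k[[z_1,\dots,z_N]]$, and let $\fm$ be its maximal ideal. For a power $q$ of $p$ we put $\fm^{[q]}=(z_1^q,\dots,z_N^q)$. A non-zero $f \in \fm$ acts on the $q^N$-dimensional space $S/\fm^{[q]}$ with $f^q=0$. Following the point of view of Han and Monsky \cite{HaMo}, we consider its Jordan blocks. Let $b_q$ be the number of blocks, and let $a_q$ be the number of blocks of size $q$, so that
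$$a_q=\dim_k S/(\fm^{[q]}:f^{q-1}) \quad \text{and} \quad b_q=\dim_k S/(\fm^{[q]},f).$$
The \emph{$F$-signature} and the \emph{Hilbert--Kunz multiplicity} of $R=S/(f)$ are
$$s(R)=\lim_{q \to \infty} \frac{a_q}{q^{N-1}} \quad \text{and} \quad \eHK(R)=\lim_{q \to \infty} \frac{b_q}{q^{N-1}}.$$
The number $a_q$ is also the number of free summands in the corresponding Frobenius pushforward of $R$ (see \cite{BST} and section 2.1 of \cite{HMPT}), so this agrees with the usual definition.

\subsection{Results on determinantal hypersurfaces}

\begin{theorem} \label{main}
With $p$ ranging over all primes,
$$\lim_{n \to \infty} \ \sup_p \ s(R_{n,p})=0 \quad \text{and} \quad \lim_{n \to \infty} \ \inf_p \ \eHK(R_{n,p})=\infty.$$
\end{theorem}

In particular, $\limsup_{p \to \infty} s(R_{n,p})$ tends to zero with $n$. The matrix need not be generic.

\begin{theorem} \label{general}
For each integer $\rho \geq 1$ and each real number $c>0$ there is an integer $n_0(\rho,c)$ with the following property. Let $S$ and $f$ be as in \ref{invariants}, with $k$ and $N$ arbitrary. If $f^\rho=\det A$ for an $n \times n$ matrix $A$ with entries in $\fm$ and $n \geq n_0(\rho,c)$, then
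$$s(S/(f))<c \quad \text{and} \quad \eHK(S/(f))>1/c.$$
\end{theorem}

Taking $\rho=1$ gives Theorem \ref{main} and its analog for the generic symmetric determinant. Taking $\rho=2$ gives the analog for the generic Pfaffian. There is also a consequence in which no matrix is mentioned.

\begin{corollary} \label{MCM}
Suppose that $R=S/(f)$ is a domain with $s(R) \geq c$ or $\eHK(R) \leq 1/c$. Then every maximal Cohen--Macaulay $R$-module of rank $\rho$ is generated by fewer than $n_0(\rho,c)$ elements.
\end{corollary}

This bound does not depend on the dimension, the multiplicity, or the characteristic of $R$. Our proof involves iterated limits and gives no useful rate of convergence. We also do not treat determinantal rings of codimension greater than one.

\section{Preliminaries}

\subsection{Quantum matrices} Fix an integer $\ell \geq 2$, of either parity, and a primitive $\ell$th root of unity $\zeta \in \CC$. Let $\cO_n$ be the $\CC$-algebra with generators $x_{iu}$, for $1 \leq i,u \leq n$, and relations
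\begin{align}
x_{iu}x_{iv}&=x_{iv}x_{iu}, \label{R1} \\
x_{ju}x_{iv}&=\zeta x_{iv}x_{ju} && \hbox{for $i<j$ and $u \leq v$,} \label{R2} \\
x_{jv}x_{iu}&=x_{iu}x_{jv}+(\zeta-1)x_{iv}x_{ju} && \hbox{for $i<j$ and $u<v$.} \label{R3}
\end{align}
We use the following facts from \cite{DiDo}. The lexicographically ordered monomials in the generators form a basis of $\cO_n$. The formula $\Delta(x_{iu})=\sum_v x_{iv} \otimes x_{vu}$ makes $\cO_n$ a bialgebra, in which the \emph{quantum determinant}
$$d_n=\sum_{w \in S_n} \mathrm{sgn}(w)\, x_{1,w(1)} \cdots x_{n,w(n)}$$
is group-like. The localization $\cO_n[d_n^{-1}]$ is a Hopf algebra. Finally, the elements $x_{iu}^\ell$ are central, and $\Delta(x_{iu}^\ell)=\sum_v x_{iv}^\ell \otimes x_{vu}^\ell$.

By a \emph{$G_n$-module} we mean a finite-dimensional right comodule for $\cO_n[d_n^{-1}]$. It has weight spaces with respect to the diagonal torus, and its character is a symmetric Laurent polynomial in $n$ variables.

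\subsection{Fibers and their characters} For $0 \leq r \leq n$ let $Y_r=(y_{iu})$ be the diagonal $n \times n$ matrix with $r$ ones followed by $n-r$ zeros. We fix an integer $m \geq 1$ and put
$$B_{n,r}=\cO_n/(x_{iu}^\ell-y_{iu}) \quad \text{and} \quad J_{n,r}=d_n^m B_{n,r}.$$
We abbreviate $B_{n,0}$ and $J_{n,0}$ to $B_n$ and $J_n$. The ordered monomials with all exponents less than $\ell$ form a basis of $B_{n,r}$. The algebra $B_n$ is graded by degree, while $B_{n,r}$ is filtered by degree with $\gr B_{n,r}=B_n$.

Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\ZZ^n$, and give $x_{iu}$ the \emph{weight} $\epsilon_u-\epsilon_i$. This grades each $B_{n,r}$, and $d_n$ has weight zero. For a finite-dimensional $\ZZ^n$-graded space $M$ and $h \in \RR^n$ we write
$$\ch M(h)=\sum_{\mu \in \ZZ^n} \dim(M_\mu)\, e^{\la \mu,h \ra/\ell}.$$
Thus
\begin{equation} \label{character of B}
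\ch B_{n,r}(h)=\ch B_n(h)=\prod_{i,u=1}^n \ \sum_{a=0}^{\ell-1} e^{a(h_u-h_i)/\ell}.
\end{equation}
Our main object of study is the ratio
$$F(h)=F_{\ell,m}(h)=\frac{\ch J_n(h)}{\ch B_n(h)} \in [0,1] \qquad \hbox{for $h \in \RR^n$,}$$
with the convention that $F=1$ for $n=0$. Adding the same number to all the coordinates of $h$ does not change $F(h)$.

\subsection{Lifting to characteristic zero} The next lemma connects $F$ with the invariants of \ref{invariants}.

\begin{lemma} \label{lifting}
Suppose that $\ell=q$ is a power of $p$. For every $n \times n$ matrix $A$ with entries in $\fm \subseteq S$,
$$\dim_k \left( (\det A)^m \cdot S/\fm^{[q]} \right) \leq F(0,\dots,0)\, q^N,$$
where $F$ has $n$ arguments.
\end{lemma}
\begin{proof}
The $\ZZ[\zeta]$-span of the monomial basis of $B_n$ is a subring containing $d_n$. Since $\ZZ[\zeta]/(\zeta-1)=\FF_p$, its reduction modulo $\zeta-1$ is the commutative ring $\FF_p[X]/(x_{iu}^q)$, and $d_n$ reduces to $\det X$. The rank of a matrix does not increase under specialization. So multiplication by $(\det X)^m$ on $U=k[X]/(x_{iu}^q)$ has rank at most $F(0,\dots,0) \dim U$.

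Put $V=S/\fm^{[q]}$ and extend scalars to $k(t)$. The entries of $A$ have $q$th power zero in $V$, so $X \mapsto A+tX$ defines a $V$-algebra automorphism of $V \otimes U$. Hence multiplication by $\det(A+tX)^m$ on $V \otimes U$ has rank at most $F(0,\dots,0) \dim V \dim U$. Specialize to $t=0$ and divide by $\dim U$.
\end{proof}

\subsection{Conjugation} The matrix $Y_r$ commutes with $\mathrm{GL}_r$, embedded in the upper left corner. We need the quantum version of this remark.

\begin{lemma} \label{conjugation}
Let $1 \leq r \leq n$. There is a $G_r$-module structure on $B_n$ with the following properties.
\begin{itemize}
\item[(a)] An element of weight $\mu \in \ZZ^n$ has $G_r$-weight $(\mu_1,\dots,\mu_r)$, and the grading by $(\mu_{r+1},\dots,\mu_n)$ is a decomposition into submodules.
\item[(b)] We have $J_n \subseteq \gr J_{n,r} \subseteq B_n$, and these are $\ZZ^n$-graded submodules.
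\end{itemize}
\end{lemma}
\begin{proof}
Define $\pi:\cO_n \to \cO_r[d_r^{-1}]$ by $\pi(x_{iu})=x_{iu}$ if $i,u \leq r$, and $\pi(x_{iu})=\delta_{iu}$ otherwise. This respects \eqref{R1}--\eqref{R3} and is a map of bialgebras. Writing $\sigma$ for the antipode, the formula
$$\ad(f)=\sum f_{(2)} \otimes \sigma(\pi f_{(1)})\, \pi f_{(3)}$$
defines a right coaction on $\cO_n$. It preserves degree, and it has the properties in (a) by the formula for $\Delta(x_{iu})$. If the second tensor factors of $\ad(g)$ are central, then $\ad(gf)=\ad(g)\ad(f)$ for all $f$. This applies to $g=d_n$, for which $\ad(d_n)=d_n \otimes 1$. So left multiplication by $d_n$ is a map of comodules.

Next consider the matrices $\Xi=(x_{iu}^\ell)$ and $P=\pi(\Xi)$. The entries of $P$ are central, and $\sigma(P)=P^{-1}$, so the entries of $\sigma(P)$ are central too. We have $\ad(\Xi)=P^{-1} \Xi P$, with the entries of $P^{\pm 1}$ placed in the second tensor factor. The matrix $P$ is block diagonal with blocks of sizes $r$ and $n-r$, so
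$$\ad(\Xi-Y)=P^{-1}(\Xi-Y)P \quad \hbox{for $Y=0$ and for $Y=Y_r$.}$$
Therefore the ideals defining $B_n$ and $B_{n,r}$ are subcomodules. The isomorphism $\gr B_{n,r}=B_n$ is one of $G_r$-modules, since both sides are the same quotient of the graded comodule $\cO_n$. It follows that $J_n$ and $\gr J_{n,r}$ are submodules of $B_n$. If $f \in \cO_n$ is homogeneous of degree $e$, then the symbol of $d_n^m f \in J_{n,r}$ in degree $e+mn$ is $d_n^m f \in B_n$. This gives the inclusion $J_n \subseteq \gr J_{n,r}$.
\end{proof}

The case $r=n$ shows that $F(h)$ is symmetric in the coordinates of $h$. From now on we regard $F$ as a function on finite multisets of real numbers. We write $C+E$ for the union of two multisets, $|C|$ for the size of $C$, and $r[t]$ for the multiset consisting of $r$ copies of $t$.

\subsection{Localization} Near a matrix of rank $r$, the $n \times n$ determinant is a unit times an $(n-r) \times (n-r)$ determinant. The following lemma, proved in the appendix, is the corresponding statement for quantum fibers.

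\begin{lemma} \label{localization}
For $0 \leq r \leq n$ and $h \in \RR^n$ we have $\ch J_{n,r}(h)=F(h_{r+1},\dots,h_n) \ch B_n(h)$.
\end{lemma}

\subsection{The Steinberg module} For $\lambda=(\lambda_1 \geq \cdots \geq \lambda_r) \in \ZZ^r$ let $\chi_\lambda$ be the Schur Laurent polynomial in $r$ variables. It is the character of the induced $G_r$-module $\nabla(\lambda)$. The \emph{Steinberg module} is $\mathrm{St}=\nabla((\ell-1)(r-1,\dots,1,0))$, with character
$$\chi_{\mathrm{St}}(t_1,\dots,t_r)=\prod_{i<j} \frac{t_i^\ell-t_j^\ell}{t_i-t_j}.$$
We use the following standard fact; see chapter 3 of \cite{Don2} and section 4 of \cite{Don1}.

\begin{theorem} \label{Steinberg}
For every $G_r$-module $M$, the product of $\chi_{\mathrm{St}}$ and the character of $M$ is a linear combination of the $\chi_\lambda$ with non-negative coefficients.
\end{theorem}

Indeed, $\mathrm{St}$ is injective over the quantum Frobenius kernel, and the quotient by that kernel is the linearly reductive group $\mathrm{GL}_r(\CC)$. So $\mathrm{St}$ is an injective $G_r$-module. Then $\mathrm{St} \otimes M$ is injective as well, and hence has a filtration with factors $\nabla(\lambda)$. This is where we use characteristic zero.

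\subsection{An inequality for Schur polynomials} For real $a$ we put
$$\Psi_\lambda(a)=\frac{\chi_\lambda(e^a,1,\dots,1)}{\chi_\lambda(1,\dots,1)} \quad \text{and} \quad \Psi_\lambda(a,a)=\frac{\chi_\lambda(e^a,e^a,1,\dots,1)}{\chi_\lambda(1,\dots,1)}.$$
Such normalized characters are known to be asymptotically multiplicative in many regimes (see Gorin and Panova \cite{GoPa}). We need a one-sided statement that is uniform in $\lambda$.

\begin{lemma} \label{Schur}
Let $r \geq 2$ and $L=\lambda_1-\lambda_r+r-1$. If $|a|L \leq r/2$ then $\Psi_\lambda(a)^2 \leq 2 \Psi_\lambda(a,a)$.
\end{lemma}
\begin{proof}
The case $a=0$ is clear. Replacing $\lambda$ by $(-\lambda_r,\dots,-\lambda_1)$ if necessary, we may assume $a>0$. Put $z_i=\lambda_i+r-i$. Expanding the bialternant formula gives the well-known expression (see \cite{GoPa})
$$\Psi_\lambda(a)=\frac{(r-1)!}{(e^a-1)^{r-1}} \sum_{i=1}^r \frac{e^{az_i}}{\prod_{j \neq i}(z_i-z_j)}.$$
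The sum is a divided difference of $z \mapsto e^{az}$. By the Hermite--Genocchi formula,
\begin{equation} \label{simplex}
\Psi_\lambda(a)=\left( \frac{a}{e^a-1} \right)^{r-1} G(z_1,\dots,z_r), \quad \text{where} \quad G(z_1,\dots,z_r)=\EE\, e^{a \la \omega,z \ra}
\end{equation}
and $\omega$ is uniformly distributed on the simplex $\{\omega \in \RR_{\geq 0}^r \ | \ \sum \omega_i=1\}$. In particular $G$ is increasing in each argument.

Write $\omega=(\beta,(1-\beta)\omega')$. Then $\omega'$ is uniform on the simplex of one lower dimension, $\beta$ is independent of $\omega'$, and
$$\EE\, \beta^j=\frac{j!}{r(r+1) \cdots (r+j-1)} \leq \frac{j!}{r^j}.$$
With $z'=(z_2,\dots,z_r)$ we have $\la \omega,z \ra \leq \la \omega',z' \ra+\beta L$, so
$$G(z) \leq G(z')\, \EE\, e^{aL\beta} \leq \frac{G(z')}{1-aL/r} \leq 2G(z').$$
Now suppose that $\mu \in \ZZ^{r-1}$ interlaces $\lambda$, that is, $\lambda_i \geq \mu_i \geq \lambda_{i+1}$ for all $i$. Then $\mu_i+r-1-i \geq z_{i+1}$. Applying \eqref{simplex} to $\mu$ and using $a/(e^a-1) \leq 1$, we obtain
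$$\Psi_\mu(a) \geq \left( \frac{a}{e^a-1} \right)^{r-2} G(z') \geq \frac{1}{2} \Psi_\lambda(a).$$
Two applications of the branching rule, with sums over all such $\mu$, give
\begin{align*}
\chi_\lambda(e^a,e^a,1,\dots,1)&=\sum_\mu e^{a(|\lambda|-|\mu|)} \chi_\mu(1,\dots,1) \Psi_\mu(a) \\
&\geq \frac{1}{2} \Psi_\lambda(a) \sum_\mu e^{a(|\lambda|-|\mu|)} \chi_\mu(1,\dots,1)=\frac{1}{2} \Psi_\lambda(a) \chi_\lambda(e^a,1,\dots,1).
\end{align*}
Divide by $\chi_\lambda(1,\dots,1)$.
\end{proof}

\section{Proof of the main results}

\subsection{Outline} We establish three inequalities for $F$, with constants independent of $\ell$. We then show that any function satisfying them tends to zero on the multisets $n[0]$. Together with Lemma \ref{lifting}, this bounds the rank of a power of a determinant, and the results of the introduction follow.

\subsection{Deleting parameters} Let $C$ be a multiset, listed in some order. Let $r \geq 1$ and $n=r+|C|$. By Lemma \ref{conjugation},
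$$Q=(\gr J_{n,r})/J_n$$
is a $\ZZ^n$-graded subquotient of the $G_r$-module $B_n$. By Lemma \ref{localization},
\begin{equation} \label{loss}
F(C)-F(y,C)=\frac{\ch Q(y,C)}{\ch B_n(y,C)} \qquad \hbox{for all $y \in \RR^r$.}
\end{equation}
The right side is non-negative, which proves the first inequality.

\begin{lemma} \label{monotone}
For all multisets $C$ and $E$ we have $F(C+E) \leq F(C)$.
\end{lemma}

\subsection{Moving a parameter} The second inequality is the heart of the proof. It says that if little is lost by adding many copies of $t$, then little is lost when one of the copies is moved a short distance.

\begin{lemma} \label{moving}
Let $r \geq 2$, let $C$ be a multiset with $|C| \leq 2r$, and let $t,t' \in \RR$ satisfy $|t-t'| \leq 1/14$. Then
$$F(C)-F\big(C+[t']+(r-1)[t]\big) \leq \sqrt{2\big(F(C)-F(C+r[t])\big)}.$$
\end{lemma}
\begin{proof}
Subtracting $t$ from all the parameters, we may assume $t=0$. Let $n$ and $Q$ be as in \eqref{loss}. For $y \in \RR^r$ we write $e^{y/\ell}=(e^{y_1/\ell},\dots,e^{y_r/\ell})$.

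Let $M$ be $B_n$ or one of its $\ZZ^n$-graded $G_r$-subquotients. As a function of $y$, the character $\ch M(y,C)$ is a positive linear combination of characters of $G_r$-modules evaluated at $e^{y/\ell}$, by part (a) of Lemma \ref{conjugation}. So Theorem \ref{Steinberg} gives
$$\chi_{\mathrm{St}}(e^{y/\ell}) \ch M(y,C)=\sum_\lambda c_\lambda(M) \chi_\lambda(e^{y/\ell}) \quad \hbox{with $c_\lambda(M) \geq 0$.}$$
The coefficients are additive on exact sequences, so $0 \leq c_\lambda(Q) \leq c_\lambda(B_n)$. Put
$$Z(y)=\chi_{\mathrm{St}}(e^{y/\ell}) \ch B_n(y,C).$$
Choose $\lambda$ at random with probability $c_\lambda(B_n) \chi_\lambda(1,\dots,1)/Z(0)$, and let $g(\lambda)=c_\lambda(Q)/c_\lambda(B_n) \in [0,1]$. With $a=t'/\ell$, equation \eqref{loss} becomes
\begin{equation} \label{expectations}
F(C)-F(C+r[0])=\EE\, g \quad \text{and} \quad F(C)-F\big(C+[t']+(r-1)[0]\big)=\frac{\EE[g\, \Psi_\lambda(a)]}{\EE\, \Psi_\lambda(a)}.
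\end{equation}

Each $\lambda$ that occurs is a weight of $\mathrm{St} \otimes B_n$. The coordinates of the weights of $B_n$ have absolute value at most $(n-1)(\ell-1)$, and those of $\mathrm{St}$ lie between $0$ and $(r-1)(\ell-1)$. Since $n \leq 3r$,
$$\lambda_1-\lambda_r+r-1 \leq (2n+r)\ell \leq 7r\ell.$$
As $|a| \leq 1/(14\ell)$, Lemma \ref{Schur} applies to every such $\lambda$. Therefore
\begin{equation} \label{second moment}
\frac{\EE[\Psi_\lambda(a)^2]}{(\EE\, \Psi_\lambda(a))^2} \leq \frac{2\, \EE\, \Psi_\lambda(a,a)}{(\EE\, \Psi_\lambda(a))^2}=\frac{2\, Z(t',t',0,\dots,0)\, Z(0)}{Z(t',0,\dots,0)^2}.
\end{equation}

By \eqref{character of B} and the formula for $\chi_{\mathrm{St}}$, there is a positive function $\gamma$, depending on $C$, $r$, and $\ell$, such that
$$Z(y)=\prod_{i=1}^r \gamma(y_i) \prod_{1 \leq i<j \leq r} \kappa(y_i-y_j), \quad \text{where} \quad \kappa(v)=\Big( \sum_{b=0}^{\ell-1} e^{(b-(\ell-1)/2)v/\ell} \Big)^3.$$
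The function $\kappa$ is even and satisfies $\kappa(v) \geq \kappa(0)$. On the right side of \eqref{second moment} the factors $\gamma$ cancel, and what remains is $2(\kappa(0)/\kappa(t'))^2 \leq 2$. The Cauchy--Schwarz inequality and $g^2 \leq g$ now give
$$\EE[g\, \Psi_\lambda(a)] \leq \sqrt{2\, \EE\, g} \ \EE\, \Psi_\lambda(a).$$
In view of \eqref{expectations}, this proves the lemma.
\end{proof}

\subsection{Separated parameters} The third inequality supplies multisets on which $F$ is small.

\begin{lemma} \label{separated}
For every integer $K \geq 1$ we have $F(1,2,\dots,K) \leq 16\ell^2/(Km^2)$.
\end{lemma}
\begin{proof}
Let $h=(1,2,\dots,K)$. Choose a basis monomial of $B_K$ at random, with probability proportional to $e^{\la \mu,h \ra/\ell}$ if its weight is $\mu$. The exponents of the generators are independent. The exponent of $x_{ii}$ is uniform on $\{0,\dots,\ell-1\}$, so its variance is at most $\ell^2/12$. For $i \neq u$ put $v=(u-i)/\ell$. The exponent of $x_{iu}$ has variance
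$$\frac{d^2}{dv^2} \log \frac{\sinh(\ell v/2)}{\sinh(v/2)}=\frac{1}{4\sinh^2(v/2)}-\frac{\ell^2}{4\sinh^2(\ell v/2)} \leq \frac{\ell^2}{(u-i)^2}.$$
So the degree $D$ of the monomial has variance at most $K\ell^2(1/12+\pi^2/3)<4K\ell^2$.

The element $d_K^m$ has degree $Km$ and weight zero. Put $\theta=\EE D-Km/2$. Indicating ranges of degrees by subscripts, we have
$$J_K \subseteq d_K^m (B_K)_{<\theta}+(B_K)_{\geq \theta+Km}.$$
Hence $F(h)$ is at most the probability that $|D-\EE D| \geq Km/2$. Apply Chebyshev's inequality.
\end{proof}

\subsection{Passage to the limit} For $\tau>0$ let $\mathcal{F}_\tau$ be the set of all functions $F$ from finite multisets of real numbers to $[0,1]$ that satisfy the inequalities of Lemmas \ref{monotone} and \ref{moving}, together with
\begin{equation} \label{small}
F(1,2,\dots,K) \leq \frac{16}{K\tau^2} \quad \hbox{for all $K \geq 1$.}
\end{equation}
We have shown that $F_{\ell,m} \in \mathcal{F}_\tau$ whenever $m \geq \tau \ell$. Define
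$$\varepsilon_n(\tau)=\sup \{ F(n[0]) \ | \ F \in \mathcal{F}_\tau \}.$$

\begin{lemma} \label{limit}
For each $\tau>0$ we have $\lim_{n \to \infty} \varepsilon_n(\tau)=0$.
\end{lemma}
\begin{proof}
First fix $F \in \mathcal{F}_\tau$. By monotonicity, the limit
$$\Phi(E,t)=\lim_{r \to \infty} F(E+r[t])$$
exists for every multiset $E$ and real number $t$, and it is at most $F(E)$. Suppose $|t-t'| \leq 1/14$. For $r \geq \max(2,|E|)$, the inequality of Lemma \ref{moving} with $C=E+r[t]$ reads
$$F(E+r[t])-F\big(E+[t']+(2r-1)[t]\big) \leq \sqrt{2\big(F(E+r[t])-F(E+2r[t])\big)}.$$
The right side tends to zero as $r \to \infty$, so $\Phi(E,t) \leq \Phi(E+[t'],t)$. This holds for every $E$, so we may iterate it:
$$\Phi(E,t) \leq \Phi(E+j[t'],t) \leq F(E+j[t']) \quad \hbox{for all $j \geq 1$.}$$
Letting $j \to \infty$ gives $\Phi(E,t) \leq \Phi(E,t')$. Exchanging $t$ and $t'$, we see that $\Phi(E,t)$ is locally constant in $t$, and hence constant. Call its value $\Phi(E)$.

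For every real $t$ we now have
$$\Phi(E+[t])=\Phi(E+[t],t)=\Phi(E,t)=\Phi(E).$$
So $\Phi(E)$ is independent of $E$ as well. Consequently
$$\lim_{n \to \infty} F(n[0])=\Phi(\emptyset)=\Phi(E) \leq F(E) \quad \hbox{for every multiset $E$,}$$
and this limit is zero by \eqref{small}.

It remains to prove uniformity. The set $\mathcal{F}_\tau$ is closed in a product of copies of $[0,1]$, so it is compact. The functions $F \mapsto F(n[0])$ on it are continuous and decrease pointwise to zero. By Dini's theorem they converge uniformly.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{general}} Lemmas \ref{lifting} and \ref{limit} combine to give the following statement about ranks.

\begin{theorem} \label{rank}
Let $\tau>0$. For $S$ as in \ref{invariants}, every $n \times n$ matrix $A$ with entries in $\fm$, every power $q>1$ of $p$, and every integer $m \geq \tau q$, we have
$$\dim_k \left( (\det A)^m \cdot S/\fm^{[q]} \right) \leq \varepsilon_n(\tau)\, q^N.$$
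The numbers $\varepsilon_n(\tau)$ depend only on $n$ and $\tau$, and they tend to zero as $n \to \infty$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{general}]
We may assume $c \leq 1$. Put $\tau=c/(2\rho)$, and choose $n_0$ so that $\varepsilon_n(\tau)<c/2$ for all $n \geq n_0$. Suppose $f^\rho=\det A$ as in the statement, and put $m=\lceil \tau q \rceil$. On a Jordan block of $f$ of size $j$, the operator $f^{\rho m}$ has rank at least $j-\rho m$. Summing over the blocks of size $q$, and then over all the blocks, we get from Theorem \ref{rank} that
$$(q-\rho m)a_q \leq \varepsilon_n(\tau) q^N \quad \text{and} \quad q^N-\rho m b_q \leq \varepsilon_n(\tau) q^N.$$
Divide by $q^N$ and let $q \to \infty$. Since $\rho m/q \to c/2$, this gives
$$s(S/(f)) \leq \frac{\varepsilon_n(\tau)}{1-c/2}<c \quad \text{and} \quad \eHK(S/(f)) \geq \frac{1-\varepsilon_n(\tau)}{c/2}>\frac{1}{c}. \qedhere$$
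\end{proof}

Theorem \ref{main} is the case in which $\rho=1$ and $A=X$.

\subsection{Proof of Corollary \ref{MCM}} Let $M$ be a maximal Cohen--Macaulay $R$-module of rank $\rho$, minimally generated by $n$ elements. As in \cite{Eis}, its minimal free resolution over $S$ is
$$0 \longrightarrow S^n \overset{A}{\longrightarrow} S^n \longrightarrow M \longrightarrow 0,$$
where $A$ has entries in $\fm$. Localizing at the primes of height one shows that $\det A$ is a unit times $f^\rho$. We absorb the unit into a row of $A$. Theorem \ref{general} then forces $n<n_0(\rho,c)$. \qed

\section{Appendix: quantum Schur complements}

\subsection{Removing a row and a column} Schur complements of quantum matrices are a familiar tool; see for instance \cite{KrLe} and \cite{GoLe}. Those papers use a different presentation from \eqref{R1}--\eqref{R3}, and we need to keep track of $\ell$th powers, so we give the calculation in full.

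Let $1 \leq r \leq n$. We work in $B_{n,r}$, and the indices $i,j,u,v$ range over $2,\dots,n$. The element $a=x_{11}$ is invertible, since $a^\ell=1$. Put
$$e_i=x_{i1}, \quad \beta_u=a^{-1}x_{1u}, \quad w_{iu}=e_i\beta_u, \quad \text{and} \quad x'_{iu}=x_{iu}-w_{iu}.$$
The defining relations show that each $\beta_u$ commutes with $a$ and with all the $\beta_v$ and $e_i$. They also give $e_ia=\zeta ae_i$, and $e_je_i=\zeta e_ie_j$ for $i<j$. Moreover $e_i^\ell=\beta_u^\ell=0$. Let $H$ be the subalgebra generated by $a$, the $e_i$, and the $\beta_u$. It is spanned by the $\ell^{2n-1}$ ordered monomials in these elements with exponents less than $\ell$.

\begin{lemma} \label{complement}
The elements $x'_{iu}$ commute with $a$, satisfy \eqref{R1}--\eqref{R3}, and have $(x'_{iu})^\ell=x_{iu}^\ell$. If $d'$ is their quantum determinant, then $d_n=ad'$.
\end{lemma}
\begin{proof}
Both $x_{iu}$ and $w_{iu}$ have commutator $(\zeta-1)x_{1u}e_i$ with $a$, so $x'_{iu}$ commutes with $a$. Likewise, the relations between the $x_{iu}$ and the other entries of the first row and column are linear in the $x_{iu}$, and they remain true with $w$ in place of $x$. So they hold for $x'$. Since $x'$ commutes with $a$, we may write them as
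\begin{equation} \label{hook}
\begin{aligned}
x'_{iu}\beta_v&=\zeta \beta_v x'_{iu} \quad (u \leq v), & x'_{iv}\beta_u&=\beta_u x'_{iv}+(\zeta-1)\beta_v x'_{iu} \quad (u<v), \\
e_jx'_{iu}&=\zeta x'_{iu}e_j \quad (i<j), & x'_{ju}e_i&=e_ix'_{ju}+(\zeta-1)x'_{iu}e_j \quad (i<j),
\end{aligned}
\end{equation}
together with $x'_{iu}e_i=e_ix'_{iu}$.

The elements $w_{iu}$ satisfy \eqref{R1}--\eqref{R3}, by the relations in $H$. Substitute $x=x'+w$ in \eqref{R1}--\eqref{R3}. To see that $x'$ satisfies these relations, we must check that the mixed terms cancel. For $u<v$ we have
$$x'_{iu}w_{iv}=\zeta w_{iv}x'_{iu} \quad \text{and} \quad x'_{iv}w_{iu}=w_{iu}x'_{iv}+(\zeta-1)w_{iv}x'_{iu},$$
which deals with \eqref{R1}. For $i<j$ and $u \leq v$, the relations \eqref{hook} give
\begin{align*}
x'_{ju}w_{iv}&=\zeta w_{iv}x'_{ju}+(\zeta-1)w_{jv}x'_{iu}, \\
\zeta x'_{iv}w_{ju}&=w_{ju}x'_{iv}+(\zeta-1)w_{jv}x'_{iu}.
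\end{align*}
The difference of these equations deals with \eqref{R2}. For $i<j$ and $u<v$, they give
\begin{align*}
x'_{iu}w_{jv}&=w_{jv}x'_{iu}, \\
x'_{jv}w_{iu}&=w_{iu}x'_{jv}+(\zeta-1)(w_{iv}x'_{ju}+x'_{iv}w_{ju}),
\end{align*}
which deals with \eqref{R3}.

Next, $x'_{iu}w_{iu}=\zeta w_{iu}x'_{iu}$ and $w_{iu}^\ell=0$. The quantum binomial theorem therefore gives $x_{iu}^\ell=(x'_{iu})^\ell$.

Finally, adjoin anticommuting variables $\xi_1,\dots,\xi_n$ that commute with $B_{n,r}$. For $1 \leq b \leq n$ put $\eta_b=\sum_{c=1}^n x_{bc}\xi_c$. By \eqref{R2} and \eqref{R3} these elements anticommute, and by the definition of $d_n$ we have $\eta_1 \cdots \eta_n=d_n\, \xi_1 \cdots \xi_n$. Put
$$\theta=\xi_1+\sum_u \beta_u\xi_u \quad \text{and} \quad \eta'_i=\sum_u x'_{iu}\xi_u, \quad \text{so that} \quad \eta_1=a\theta \quad \text{and} \quad \eta_i=\eta'_i+e_i\theta.$$
The element $\theta$ has square zero and commutes with $a$ and the $e_i$. The relation $\eta_1\eta_i=-\eta_i\eta_1$ then shows that $\theta$ anticommutes with $\eta'_i$. Hence
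$$\eta_1 \cdots \eta_n=a\theta\, \eta'_2 \cdots \eta'_n=ad'\, \xi_1 \cdots \xi_n. \qedhere$$
\end{proof}

\subsection{Proof of Lemma \ref{localization}} We use induction on $r$, the case $r=0$ being the definition of $F$. Let $r \geq 1$, and let $B'$ be the subalgebra of $B_{n,r}$ generated by the $x'_{iu}$. By Lemma \ref{complement} it is a quotient of $B_{n-1,r-1}$. The relations \eqref{hook} show that $HB' \subseteq B'H$. So $B'H$ is a subalgebra containing all the generators, and the multiplication map
$$B_{n-1,r-1} \otimes H \longrightarrow B_{n,r}$$
is surjective. The source has dimension at most $\ell^{(n-1)^2}\ell^{2n-1}=\ell^{n^2}$, so the map is bijective. It preserves weights, since $x'_{iu}$ has weight $\epsilon_u-\epsilon_i$.

As $a$ is a unit commuting with $d'$, we have $J_{n,r}=(d')^m B'H$. This corresponds to $J_{n-1,r-1} \otimes H$ under the bijection. Therefore
$$\frac{\ch J_{n,r}(h)}{\ch B_{n,r}(h)}=\frac{\ch J_{n-1,r-1}(h_2,\dots,h_n)}{\ch B_{n-1,r-1}(h_2,\dots,h_n)}=F(h_{r+1},\dots,h_n),$$
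and \eqref{character of B} completes the proof. \qed

\begin{thebibliography}{HMPT}

\bibitem[BST]{BST} M. Blickle, K. Schwede, and K. Tucker, \emph{$F$-signature of pairs and the asymptotic behavior of Frobenius splittings}, Adv. Math. \textbf{231} (2012), 3232--3258.

\bibitem[DiDo]{DiDo} R. Dipper and S. Donkin, \emph{Quantum $\mathrm{GL}_n$}, Proc. London Math. Soc. (3) \textbf{63} (1991), 165--211.

\bibitem[Don1]{Don1} S. Donkin, \emph{Standard homological properties for quantum $\mathrm{GL}_n$}, J. Algebra \textbf{181} (1996), 235--266.

\bibitem[Don2]{Don2} S. Donkin, \emph{The $q$-Schur algebra}, London Math. Soc. Lecture Note Series 253, Cambridge University Press, 1998.

\bibitem[Eis]{Eis} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem[GoLe]{GoLe} K. R. Goodearl and T. H. Lenagan, \emph{Quantum determinantal ideals}, Duke Math. J. \textbf{103} (2000), 165--190.

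\bibitem[GoPa]{GoPa} V. Gorin and G. Panova, \emph{Asymptotics of symmetric polynomials with applications to statistical mechanics and representation theory}, Ann. Probab. \textbf{43} (2015), 3052--3132.

\bibitem[HaMo]{HaMo} C. Han and P. Monsky, \emph{Some surprising Hilbert--Kunz functions}, Math. Z. \textbf{214} (1993), 119--135.

\bibitem[HMPT]{HMPT} H. Huang, C. Meng, S. Pande, and Y. Tarasova, \emph{The $F$-signature of determinantal rings}, arXiv:2609.32955.

\bibitem[HuLe]{HuLe} C. Huneke and G. J. Leuschke, \emph{Two theorems about maximal Cohen--Macaulay modules}, Math. Ann. \textbf{324} (2002), 391--404.

\bibitem[KrLe]{KrLe} D. Krob and B. Leclerc, \emph{Minor identities for quasi-determinants and quantum determinants}, Comm. Math. Phys. \textbf{169} (1995), 1--23.

\bibitem[Lus]{Lus} G. Lusztig, \emph{Modular representations and quantum groups}, Contemp. Math. \textbf{82} (1989), 59--77.

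\bibitem[Lyl]{Lyl} J. Lyle, \emph{Frobenius multiplicities and $F$-signatures of Grassmannians of two-planes}, arXiv:2610.00362.

\bibitem[Mon]{Mon} P. Monsky, \emph{The Hilbert--Kunz function}, Math. Ann. \textbf{263} (1983), 43--49.

\bibitem[Sin]{Sin} A. K. Singh, \emph{The $F$-signature of an affine semigroup ring}, J. Pure Appl. Algebra \textbf{196} (2005), 313--321.

\bibitem[Tuc]{Tuc} K. Tucker, \emph{$F$-signature exists}, Invent. Math. \textbf{190} (2012), 743--765.

\bibitem[WaYo]{WaYo} K.-i. Watanabe and K.-i. Yoshida, \emph{Minimal relative Hilbert--Kunz multiplicity}, Illinois J. Math. \textbf{48} (2004), 273--294.

\end{thebibliography}

\end{document}
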